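\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\d{{\rm d}}\def\e{{\rm e}}
\def\a{\alpha}\def\b{\beta}\def\ga{\gamma}\def\la{\lambda}\def\k{\kappa}
\def\O{\mathcal{O}}\def\J{\mathcal{J}}\def\K{\mathcal{K}}
\def\p{Painlev\'e}
\def\Tr{\operatorname{Tr}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Monotonicity of the Recurrence Coefficients for a\\ Generalised Sextic Freud Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dependence on $t$ of the recurrence coefficients $\b_n(t;\la)$ for the weight
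\[\omega(x;t,\la)=|x|^{2\la+1}\exp\left(-x^6+tx^2\right),\qquad x,t\in\R,\quad\la>-1.\]
Clarkson and Jordaan conjectured that $\b_{2n+1}$ increases with $t$, that $\b_{2n+2}>\b_{2n}$, and that $\b_{2n}$ has a single maximum, which moves to the right as $n$ grows. We prove all three statements for $\la\ge-\tfrac12$, outside a bounded set of pairs $(n,\la)$. In particular the whole conjecture is true when $\la$ is large. The value $-\tfrac12$ is sharp: for $-1<\la<-\tfrac12$ and all large $n$, the first two statements are false and the third is true. The results extend to weights with $x^{2m}$ in place of $x^6$, except that the order of the maxima is reversed when $m\ge5$ and $\la/n$ is large.
\end{abstract}

\section{Introduction}
This paper is about the way in which the recurrence coefficients of some semi-classical orthogonal polynomials vary with a parameter in the weight. Monic polynomials orthogonal with respect to an even weight satisfy
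\[P_{n+1}(x)=xP_n(x)-\b_nP_{n-1}(x),\qquad \b_n>0.\]
For the weights $|x|^\rho\exp(-x^{2m})$, Freud \cite{Freud} used nonlinear difference equations for $\b_n$ to study its growth. His conjectured asymptotic formula was proved by Magnus \cite{Magnus} for integer $m$, and by Lubinsky, Mhaskar and Saff \cite{LMS} in general. The difference equations belong to the discrete \p\ I hierarchy \cite{CrJ}.

Clarkson and Jordaan \cite{CJ} investigated the \textit{generalised sextic Freud weight}, which is the case $m=3$ of
\beq\label{weight}\omega(x;t,\la)=|x|^{2\la+1}\exp\left(-x^{2m}+tx^2\right),\qquad x,t\in\R,\quad\la>-1,\quad m=2,3,\ldots\ .\eeq
They expressed $\b_n(t;\la)$ through Wronskians and obtained expansions as $t\to\pm\infty$ and, formally, as $n\to\infty$. On the evidence of plots with $\la=-\tfrac12,\tfrac12,\tfrac32$ they conjectured the following \cite[Conjecture 4.5]{CJ}.
\begin{enumerate}[(C1)]
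\item $\b_{2n+1}(t;\la)$ increases with $t$.
\item $\b_{2n+2}(t;\la)>\b_{2n}(t;\la)$ for every $t$.
\item $\b_{2n}(t;\la)$ has a single maximum $t^*_{2n}$, and $t^*_{2n+2}>t^*_{2n}$.
\end{enumerate}

Clarkson, Jordaan and Loureiro have since treated general $m$ \cite{CJL23} and a sextic weight with a quartic term \cite{CJL25}. Long, Tang and Min \cite{LTM} established the full large $n$ expansion for fixed $t$ and $\la$. Such expansions do not reach the maxima in (C3), which turn out to lie at $t\asymp n^{2/3}$ when $\la$ is fixed. There the limiting support of the zeros splits into two intervals. Bleher and Its \cite{BI} and Claeys, Kuijlaars and Vanlessen \cite{CKV} described $\b_n$ in a narrow window around this transition by a solution of the second \p\ equation. The conjecture requires the sign of a small difference for \textit{every} $t$, and we know of no published proof of any part of it.

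We show that there is a constant $N_0$ such that (C1)--(C3) hold whenever $\la\ge-\tfrac12$ and $n+\la\ge N_0$. Thus the conjecture holds for all $n$ once $\la\ge N_0$, and for all but finitely many $n$ for each $\la\ge-\tfrac12$. For $-1<\la<-\tfrac12$ we show that (C1) and (C2) fail for every large $n$, so the conjecture is false as stated, while (C3) holds for every large $n$. The constant $N_0$ is not explicit, and the bounded range $n+\la<N_0$ is left open.

The difficulty is that the difference equation has order $2m-2$, and for $m\ge3$ its linearisation has no evident maximum principle. We write the linearisation as $LK+\mathsf r$, with $L$ tridiagonal and $\mathsf r$ diagonal and positive. Away from the transition this operator can be inverted. Near the transition we recover a maximum principle by applying $K$ to the unknown. This step is a discrete counterpart of the monotonicity arguments for the second \p\ equation in \cite{HM,Clerc}.

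In \S\ref{sec:op} and \S\ref{sec:eqns} we derive the exact identities that are needed. In \S\ref{sec:asym} we obtain asymptotics which are uniform in $t$ and $\la$, and in \S\ref{sec:crit} we analyse the transition. These four sections apply to every $m\ge2$. The theorems for the sextic weight are in \S\ref{sec:sextic} and those for higher weights are in \S\ref{sec:higher}.

\section{Orthogonal polynomials with symmetric weights}\label{sec:op}
Set $\b_k=0$ for $k\le0$, and write
\[u_j=\b_{2j},\qquad v_j=\b_{2j+1},\qquad d_k=\b_{k+1}-\b_{k-1},\qquad \xi_j=d_{2j+1},\qquad\eta_j=d_{2j}.\]
For the weight \eqref{weight} the coefficients satisfy the Volterra lattice \cite[Theorem 2.4]{WVA}
\beq\label{volterra}\frac{\d\b_k}{\d t}=\b_kd_k.\eeq
So (C1) and (C2) concern the sign of $\xi_n=u_{n+1}-u_n$, and (C3) concerns the zeros of $\eta_n=v_n-v_{n-1}$.

Let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J_{k-1,k}=\sqrt{\b_k}$. For $i\ge0$ define
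\[\rho^{(i)}_k=(J^{2i})_{k,k},\qquad\tau^{(i)}_k=\sqrt{\b_k\b_{k+1}}\,(J^{2i})_{k-1,k+1},\qquad w^{(i)}_k=\sqrt{\b_k}\,(J^{2i+1})_{k-1,k},\]
and $D^{(i)}_k=\rho^{(i)}_k-\rho^{(i)}_{k-1}$. The first three are sums over lattice paths, so they are polynomials in the $\b_l$ with non-negative coefficients. Let $k^\circ$ be the odd one of $k-1$ and $k$. On sequences indexed by $k\ge1$ define
\[(Lz)_k=\b_{k+1}z_{k+1}+(u_j+v_j)z_k+\b_{k-1}z_{k-1}\quad\text{for}\ k\in\{2j,2j+1\},\qquad(Q^{(i)}z)_k=\rho^{(i)}_{k^\circ}z_k.\]

\begin{lemma}\label{lem:alg}
For any sequence $\b_k$,
\begin{gather}
w^{(i)}_k=\b_k\rho^{(i)}_k+\tau^{(i)}_{k-1}=\b_k\rho^{(i)}_{k-1}+\tau^{(i)}_k,\label{wk}\\
D^{(i+1)}_k=w^{(i)}_{k+1}-w^{(i)}_{k-1}=\big(LD^{(i)}+Q^{(i)}d\big)_k.\label{lenard}
\end{gather}
\end{lemma}
\begin{proof}
Equation \eqref{wk} follows from $J^{2i+1}=J^{2i}J=JJ^{2i}$. In the same way $\rho_k^{(i+1)}=w_k^{(i)}+w_{k+1}^{(i)}$, which gives the first equality in \eqref{lenard}. Omitting the superscript $(i)$, we obtain from \eqref{wk} that $w_{k+1}-w_k=\b_{k+1}\rho_{k+1}-\b_k\rho_{k-1}$. Adding this for $k$ and $k-1$ gives
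\[w_{k+1}-w_{k-1}=\b_{k+1}D_{k+1}+\b_kD_k+\b_{k-1}D_{k-1}+(\b_{k+1}\rho_k-\b_{k-1}\rho_{k-1}).\]
The bracket equals both $\b_{k-1}D_k+\rho_kd_k$ and $\b_{k+1}D_k+\rho_{k-1}d_k$. Use the first form for odd $k$ and the second for even $k$.
\end{proof}

Identity \eqref{lenard} is a form of the recursion that generates the discrete \p\ I hierarchy, cf.\ \cite{CrJ,CJL23}. We shall also use the restriction $\J$ of $J^2$ to the odd indices. It has diagonal entries $a_j=v_j+u_{j+1}$ and entries $\J_{j-1,j}=\sqrt{b_j}$, where $b_j=u_jv_j$. Moreover
\beq\label{Jpos}\langle z,\J z\rangle=\sum_j\big(\sqrt{u_j}\,z_{j-1}+\sqrt{v_j}\,z_j\big)^2.\eeq

\section{Equations satisfied by the recurrence coefficients}\label{sec:eqns}
Freud's equation for the weight \eqref{weight} is \cite{CJL23,LTM}
\[m\,w_k^{(m-1)}-t\b_k=c_k,\qquad c_{2j}=j,\qquad c_{2j+1}=j+\la+1.\]
It is convenient to rescale at once. Given $\Lambda,\Theta>0$, replace $\b_k$ by $\b_k/\Lambda$ and $t$ by $t/\Theta$, keep the same letters, and put
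\[h=\frac1{\Lambda\Theta},\qquad\sigma=\frac{\Lambda^{m-1}}{\Theta}.\]
Freud's equation becomes
\beq\label{freud}\sigma m\,w_k^{(m-1)}-t\b_k=hc_k.\eeq
A prime denotes $h\,\d/\d t$ with $\Lambda$ and $\Theta$ held fixed, so that $\b_k'=\b_kd_k$. Define
\begin{gather*}
\rho_k=\sigma m\rho_k^{(m-1)}-t,\qquad\tau_k=\sigma m\tau_k^{(m-1)},\qquad D_k=\rho_k-\rho_{k-1},\\
r_j=\rho_{2j+1},\qquad X_j=D_{2j+1},\qquad Y_j=D_{2j},\qquad S_j=r_j-r_{j-1}=X_j+Y_j.
\end{gather*}

\begin{lemma}\label{lem:eqns}
The recurrence coefficients satisfy
\begin{gather}
u_jr_{j-1}+\tau_{2j}=hj,\qquad v_jr_j+\tau_{2j}=h(j+\la+1),\label{string}\\
v_jr_j-u_jr_{j-1}=(\la+1)h,\qquad r_j>0.\label{rpos}
\end{gather}
Further, let $K=\sigma m\sum_{i=0}^{m-2}L^{m-2-i}Q^{(i)}$ and $(\mathsf rz)_k=\rho_{k^\circ}z_k$. Then
\beq\label{linear}D=Kd,\qquad Md=h\mathbf 1,\qquad\text{where}\quad M=LK+\mathsf r.\eeq
\end{lemma}
\begin{proof}
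Equations \eqref{string} are \eqref{freud} and \eqref{wk} for $k=2j$ and $k=2j+1$. Subtracting gives the identity in \eqref{rpos}, and $r_j>0$ follows by induction since $u_0=0$. Iterating \eqref{lenard} from $D^{(0)}=0$ gives $D=Kd$. Finally, subtract \eqref{freud} at $k-1$ from \eqref{freud} at $k+1$, and use \eqref{lenard} and $c_{k+1}-c_{k-1}=1$.
\end{proof}

The identity in \eqref{rpos} is also a compatibility condition for the ladder operators of Chen and Ismail \cite{CI}, evaluated at $x=0$. For the next lemma put
\[\a=\la+\tfrac12,\qquad e_j=v_j-u_j,\qquad\tilde e_j=v_{j-1}-u_j=e_j-\eta_j,\qquad\theta_j=\frac{u_j}{u_j+v_j}.\]

\begin{lemma}\label{lem:flux}
For $j\ge1$ the quantity $\Phi_j=u_jX_j-v_{j-1}X_{j-1}$ satisfies
\begin{gather}
\Phi_j=2\a h-e_jr_j-\tilde e_jr_{j-1},\label{flux}\\
(1-\theta_{j+1})(\Phi_{j+1}+h)-\theta_j(\Phi_j+h)=r_j\xi_j-\theta_{j+1}r_j\eta_{j+1}-\theta_jr_{j-1}\eta_j.\label{second}
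\end{gather}
\end{lemma}
\begin{proof}
By \eqref{wk} and \eqref{freud}, $u_j\rho_{2j}-v_{j-1}\rho_{2j-2}=h(c_{2j}-c_{2j-1})=-\la h$. Hence $\Phi_j=u_jr_j-v_{j-1}r_{j-1}+\la h$, and \eqref{rpos} gives \eqref{flux}. Also by \eqref{rpos},
\[u_jS_j=(\la+1)h-e_jr_j,\qquad v_jS_j=(\la+1)h-e_jr_{j-1}.\]
Therefore $(u_j+v_j)S_j=\Phi_j+h-r_{j-1}\eta_j$ and $v_{j+1}S_{j+1}-u_jS_j=(\xi_j-\eta_{j+1})r_j$. Eliminating $S_j$ and $S_{j+1}$ gives \eqref{second}.
\end{proof}

\section{Uniform asymptotics of the recurrence coefficients}\label{sec:asym}
Fix $m\ge2$ and $\la_0>-1$. Given $(n,\la,t)$ with $\la\ge\la_0$, put $N=n+\la+1$. In terms of the unscaled $t$, choose
\[\Theta=\max\big\{N^{(m-1)/m},|t|\big\},\qquad\Lambda=\begin{cases}\Theta^{1/(m-1)},&t\ge0,\\ N/\Theta,&t<0.\end{cases}\]
After rescaling we have $\sigma\le1$, $|t|\le1$ and $hN\le1$. In addition
\beq\label{alt}\sigma=1\ \text{ or }\ t=-1,\qquad\text{and}\qquad hN=1\ \text{ or }\ t=1.\eeq

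Throughout this section and the next we consider a sequence of triples $(n,\la,t)$ along which $h\to0$. This is automatic if $n+\la\to\infty$, whatever the values of $t$. We pass to subsequences freely. Thus $hn$, $h(\la+1)$, $\sigma$ and $t$ converge, and we call their limits $\nu_0$, $\ga$, $\sigma$ and $t$. Inequalities are asserted for all sufficiently late terms of the sequence.

On a two-periodic sequence $u_j=u$, $v_j=v$, the polynomial $\sigma m\rho_k^{(m-1)}$ takes the value
\[f(u,v)=\sigma m\sum_{i=0}^{m-1}\binom{m-1}{i}^2u^iv^{m-1-i}.\]

\begin{theorem}\label{thm:limit}
Let $\nu=\nu_0$, or let $\nu$ be any positive number. There are constants $v>0$, $0\le u\le v$ and $r\ge0$ such that $(u_j,v_j,r_j)\to(u,v,r)$ for every sequence of indices $j$ with $hj\to\nu$. They satisfy
\[r=f(u,v)-t,\qquad(v-u)r=\ga,\]
and $u=0$ if and only if $\nu=0$.
\end{theorem}
\begin{proof}
Since $w_k^{(m-1)}\ge\b_k^m$, equations \eqref{freud} and \eqref{alt} show that $\b_k$ is bounded when $hk$ is bounded. As $\b_k$ divides $w_k^{(m-1)}$, they then show that $\b_k\ge c\,hc_k$ for some $c>0$. So, along subsequences, the coefficients translated by $j$ converge termwise to a bounded solution of
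\beq\label{limsys}u_ir_{i-1}+\tau_{2i}=\nu,\qquad v_ir_i+\tau_{2i}=\nu+\ga,\qquad r_i\ge0.\eeq
If $\sigma=0$ then $r_i=1$, $u_i=\nu$ and $v_i=\nu+\ga$, as required. So let $\sigma>0$. We first show that $a_i$ and $b_i$ are constants which are the same for all these limits.

Suppose that $\nu=0$. Since $\tau_{2i}\ge\sigma mu_iv_i^{m-1}$, we have $b_i=0$, so $\J$ is diagonal. Then $r_i=\sigma ma_i^{m-1}-t\ge0$ and $a_ir_i=\ga$. By \eqref{alt}, $\ga=1$ or $t=1$, and in either case these conditions determine $a_i>0$ uniquely.

Suppose that $\nu>0$. The limits are then doubly infinite, and $u_i$, $v_i$ are bounded away from zero. Take two of them, and mark the second with hats. Let $E=\J-\hat\J$, let $E_R$ be its truncation to $|i|\le R$, and let $\varepsilon_R$ be the largest modulus of an entry of $E$ within distance $2m$ of $\pm R$. Consider
\[T_R=\sigma m\Tr\big[(\J^{m-1}-\hat\J^{m-1})E_R\big].\]
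The matrix $\sigma m\J^{m-1}-t$ has diagonal entries $r_i$ and adjacent entries $\tau_{2i}/\sqrt{b_i}$. Hence, up to two boundary terms of size $\O(\varepsilon_R)$, $T_R$ is the sum over $-R<i\le R$ of
\[(r_{i-1}-\hat r_{i-1})(u_i-\hat u_i)+(r_i-\hat r_i)(v_i-\hat v_i)+2\Big(\frac{\tau_{2i}}{b_i^{1/2}}-\frac{\hat\tau_{2i}}{\hat b_i^{1/2}}\Big)\big(b_i^{1/2}-\hat b_i^{1/2}\big).\]
By \eqref{limsys} this expression equals
\[-r_{i-1}\Big(\sqrt{\hat u_i}-\sqrt{u_i\hat v_i/v_i}\Big)^2+\ga\Big(1-\frac{\hat v_i}{v_i}\Big)+2\nu\Big(1-\sqrt{\hat b_i/b_i}\Big)\]
plus the same expression with the two solutions interchanged. It is non-positive, because $z+1/z\ge2$ for $z>0$. Thus $T_R\le C\varepsilon_R$.

On the other hand, with $\J_s=s\J+(1-s)\hat\J\ge0$,
\[T_R=\sigma m\int_0^1\sum_{l=0}^{m-2}\Tr\big[\J_s^lE_R\J_s^{m-2-l}E_R\big]\,\d s+\O(\varepsilon_R^2),\]
and every trace is non-negative. By \eqref{Jpos}, $\langle z,\J_sz\rangle\ge c|z|^2$ for vectors $z$ supported on three consecutive indices. Applying Jensen's inequality to each column of $E_R$ shows that the term $l=0$ is at least $c^{m-2}\Tr E_R^2$. As $\varepsilon_R$ is bounded, we obtain $\Tr E_R^2\le C\varepsilon_R$. Hence $\Tr E^2<\infty$, so $\varepsilon_R\to0$, and so $E=0$. A translate of a limit is again a limit, and therefore $a_i$ and $b_i$ are constant.

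We have shown that $a_j\to a>0$ and $b_j\to b$ whenever $hj\to\nu$. Consequently $r_j$ and $\tau_{2j}$ converge too. If the limit $r$ of $r_j$ is positive, then \eqref{limsys} determines $u$ and $v$ and gives $(v-u)r=\ga\ge0$.

If $r=0$ then $\ga=0$. Let $u\le v$ be the roots of $z^2-az+b$, which are real because $\J\ge0$. We have
\[u_{j+1}=a_j-\frac{b_j}{u_j},\qquad v_{j-1}=a_{j-1}-\frac{b_j}{v_j}.\]
If $b>0$, iterating $z\mapsto a-b/z$ from a point of $(0,u)$ eventually gives a non-positive number. So all limit points of $u_j$ and $v_j$ are at least $u$, and hence lie in $[u,v]$. This is trivially true if $b=0$, and it settles the case $u=v$.

Suppose that $u<v$, and that $u_j\ge u+\varepsilon$ along a subsequence, with $\varepsilon>0$. Fix $w\in(\tfrac12a,v)$. The map $z\mapsto a-b/z$ is non-decreasing and lies above the diagonal on $(u,v)$. So after a bounded number of steps $u_i\ge w$, and this persists for $h^{-1/2}$ further steps. On that range $v_i\le b/w+o(1)$, so $u_i/v_i$ exceeds a constant greater than one. By \eqref{rpos}, $r_i\ge ch$ and $r_i\ge(u_i/v_i)r_{i-1}$. Hence $r_i\to\infty$ at the end of the range, which is impossible. Thus $u_j\to u$, and $v_j=a_j-u_{j+1}\to v$.
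\end{proof}

The use of convexity in Freud's equations goes back to Magnus \cite{Magnus}; see also \cite{KRV}. Since the sequence $j$ is arbitrary, the convergence is uniform over any range of $o(1/h)$ indices. The same remark applies to the lemmas below.

We call the limit \textit{critical} if $u=v$ and $r=0$, and \textit{regular} otherwise. The banded matrices $L$, $K$ and $M$ converge locally to the two-periodic matrices $L_0$, $\K(L_0)$ and
\[M_0=L_0\K(L_0)+r,\qquad\text{where}\quad\K(y)=\sigma m\sum_{i=0}^{m-2}y^{m-2-i}\sum_{l=0}^i\binom il^2u^lv^{i-l}.\]
The spectrum of $L_0$ is $[y_-,y_+]$, with $y_\pm=(\sqrt v\pm\sqrt u)^2$. If $\sigma>0$ then $\K(y)>0$ for $y\ge0$.

\begin{lemma}\label{lem:inv}
Let $hj\to\nu$ and $I=\{k\ge1:|k-2j|\le h^{-1/2}\}$. For a sufficiently small fixed $\zeta>0$ put $\|z\|=\max_{k\in I}\e^{-\zeta|k-2j|}|z_k|$. If $z$ is uniformly bounded on and near $I$, then
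\[\|z-z^\circ\|\le C\|Mz\|+o(\|z^\circ\|)+\O(h^3).\]
Here $z^\circ=0$ in the regular case. In the critical case $z^\circ_k=(-1)^{k-1}\{A+\tfrac12B(k-2j-1)\}$ for suitable $A$ and $B$.
\end{lemma}
\begin{proof}
Consider $M_0$ on the space of sequences with the same exponential weight. In the regular case $y\K(y)+r>0$ on $[y_-,y_+]$. So $M_0^{-1}$ has exponentially decaying entries and is bounded on this space. If $I$ reaches $k=1$ then $u=0$. In that case $L_0-v$ is nilpotent, and $M_0$ has a banded inverse on $k\ge1$.

In the critical case $\K(L_0)$ is invertible in the same way, and $(L_0z)_k=u(z_{k+1}+2z_k+z_{k-1})$. Solving the initial value problem from $k=2j$ gives a bounded right inverse of $L_0$. Its kernel consists of the sequences $z^\circ$.

Now set $z$ equal to zero outside $I$. This creates errors $\O(\e^{-\zeta/\sqrt h})$ in norm, and $M-M_0=o(1)$ on $I$. Hence $\|z-z^\circ\|\le C\|Mz\|+o(\|z\|)+\O(h^3)$, and the result follows.
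\end{proof}

\begin{lemma}\label{lem:regular}
In the regular case $\xi_j/h\to\xi>0$ and $\eta_j/h\to\eta$, where $\xi$ and $\eta$ are the odd and even entries of $M_0^{-1}\mathbf 1$. Suppose further that $\nu=\nu_0$, $n\ge1$ and $\eta_n=0$ along the sequence. Then $\ga>0$, $\sigma>0$ and $\eta_n'<0$. Moreover $\eta_{n+1}/h^2$ tends to a positive multiple of
\[\Gamma=2f_u-(v-u)f_{uu},\]
where subscripts on $f$ denote partial derivatives.
\end{lemma}
\begin{proof}
The convergence follows from Lemma \ref{lem:inv} with $z=d-hM_0^{-1}\mathbf1$, since $\|Mz\|=o(h)$. Diagonalising $L_0$ on two-periodic sequences gives
\[\xi=\frac12\sum_\pm\frac{1\pm\sqrt{u/v}}{y_\pm\K(y_\pm)+r}>0.\]
Let $X$ and $Y$ be the odd and even entries of $\K(L_0)M_0^{-1}\mathbf1$. Then
\beq\label{rows}(u+v)X+2uY+r\xi=1,\qquad2vX+(u+v)Y+r\eta=1.\eeq
Linearising the polynomial identity $r_j-r_{j-1}=(Kd)_{2j+1}+(Kd)_{2j}$ about a two-periodic sequence gives $X+Y=f_u\xi+f_v\eta$. Subtracting the two equations \eqref{rows}, we find that
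\beq\label{G}\{r+(v-u)f_v\}\,\eta=G\,\xi,\qquad G=r-(v-u)f_u.\eeq
This is an identity in the independent variables $u$, $v$, $r$, and the coefficient of $\eta$ is positive.

Let $\partial$ be either the prime or the difference $z_k\mapsto z_{k+2}-z_k$. The entries of $M$ are polynomials in the nearby $u_j$, $v_j$, $r_j$. The vector $(\partial u_j,\partial v_j,\partial r_j)/h$ has a limit, namely
\[(u\eta,\ v\xi,\ r')\quad\text{with}\quad r'=u\eta f_u+v\xi f_v-1,\qquad\text{or}\qquad(\xi,\ \eta,\ f_u\xi+f_v\eta),\]
respectively. Applying $\partial$ to \eqref{linear} gives $M\partial d=-(\partial M)d+o(h^2)$. By Lemma \ref{lem:inv}, $\partial d/h^2$ tends to the derivative of $M_0^{-1}\mathbf1$ with respect to $(u,v,r)$ in the direction just found.

The boundary $k=1$ does not affect this conclusion. Indeed, a monomial in $M$ which involves an index $\le0$ contains $\b_0=0$, and after the shift it contains $\b_2=\xi_0$ instead. So it contributes to $\partial M$, up to $o(h)$, exactly as it would in the doubly infinite case with $u=0$.

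If $\eta_n=0$ then $G=0$. As the limit is regular, $r=(v-u)f_u>0$, so that $\ga>0$ and $\sigma>0$. By \eqref{G}, each derivative of $\eta$ is a positive multiple of the same derivative of $G$. Differentiating \eqref{rpos} gives $(v-u)r'=-rv\xi$, that is, $r'=-v\xi f_u$. So the derivative of $G$ in the first direction is
\[-v\xi\{2f_u+(v-u)f_{uv}\}<0.\]
In the second direction it is $\xi\Gamma$.
\end{proof}

\section{The critical case}\label{sec:crit}
Suppose now that the limit at $\nu_0$ is critical, so that $\ga=0$ and $\nu_0>0$. Multiplying $\Lambda$ and $\Theta$ by constants, we may assume that $u=v=\sigma=1$. Put $\k_-=\K(0)$ and $\k_+=\K(4)$, both of which are positive.

\begin{lemma}\label{lem:window}
There is a sequence $\delta\to0$, with $\delta/\sqrt h\to\infty$, for which the following limits are uniform:
\[X_j/h\to+\infty\quad\text{for}\ \ \delta\le h(n-j)\le2\delta,\qquad X_j/h\to\tfrac14\quad\text{for}\ \ \delta\le h(j-n)\le2\delta.\]
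On the window $W=\{j:h|j-n|\le2\delta\}$ we have $u_j,v_j\to1$ and $r_j\to0$, and also
\beq\label{rlarge}h=o(r_j),\qquad r_{j-1}/r_j\to1.\eeq
\end{lemma}
\begin{proof}
A critical limit has $f(u,u)=t$, which determines $u$, and then \eqref{limsys} determines $\nu$. So the limit at any positive $\nu\ne\nu_0$ is regular. It tends to $(1,1,0)$ as $\nu\to\nu_0$, by Theorem \ref{thm:limit} and a diagonal argument. By Lemma \ref{lem:regular}, $u$ increases strictly with $\nu$ on each side of $\nu_0$.

Since $\ga=0$, there are two possibilities. Either $u=v$ and $r>0$, which forces $u>1$, or $r=0$ and $u<v$, which forces $u<1$. The first therefore holds for $\nu>\nu_0$. In this case $X=\K(4u)/\{4u\K(4u)+r\}$, which tends to $\tfrac14$ as $\nu\downarrow\nu_0$. The second holds for $\nu<\nu_0$. In this case \eqref{rows} gives $X=1/(v-u)$, which tends to $+\infty$ as $\nu\uparrow\nu_0$. We now let $\delta\to0$ sufficiently slowly.

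Iterating \eqref{rpos} gives $r_j\ge(p-o(1))(\la+1)h$ for each fixed $p$. Thus $(\la+1)h=o(r_j)$, and both parts of \eqref{rlarge} follow.
\end{proof}

We call the two ranges in this lemma the \textit{margins} of $W$, and the remaining indices \textit{inner}. For $j\in W$, apply Lemma \ref{lem:inv} to $z=d-h/(4\k_+)$. This gives numbers $A$ and $B$, depending on $j$, such that
\begin{subequations}\label{local}
\begin{align}
d_k&=\frac h{4\k_+}+(-1)^{k-1}\{A+\tfrac12B(k-2j-1)\}+o(H)\,\e^{\zeta|k-2j|},\\
D_k&=\frac h4+\k_-(-1)^{k-1}\{A+\tfrac12B(k-2j-1)\}+o(H)\,\e^{\zeta|k-2j|},
\end{align}
\end{subequations}
where $H=|A|+|B|+h$. In particular $X_j=\tfrac14h+\k_-A+o(H)$ and $X_j-X_{j-1}=\k_-B+o(H)$.

The next lemma is the maximum principle. For a fixed $\ell>0$ put $C_\ell=(4\ell-1)/\k_-$ and
\beq\label{Phil}\Phi^\ell_j=u_j(X_j-\ell h)-v_{j-1}(X_{j-1}-\ell h)=2\a h-e_jr_j-\tilde e_j(r_{j-1}-\ell h),\eeq
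where the second equality is \eqref{flux}.

\begin{lemma}\label{lem:max}
Consider a maximal run of consecutive indices in $W$ on which one of the inequalities below holds, and suppose that all its indices are inner.
\begin{enumerate}[(i)]
\item If $X_j\le\ell h$ on the run, then at some $j$ in the run $B=o(H)$, $\Phi^\ell_j\le0$ and $e_j\le(C_\ell+o(1))r_j$.
\item If $X_j\ge\ell h$ on the run, then at some $j$ in the run $B=o(H)$, $\Phi^\ell_j\ge0$ and $e_j\ge(C_\ell-o(1))r_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Phi_j^\ell=\Phi_j+\ell h\tilde e_j$ and $1-\theta_j-\theta_{j+1}=(\tfrac12+o(1))e_j+\O(H)$. By \eqref{local}, $\xi_j-\tfrac12(\eta_j+\eta_{j+1})=2A+o(H)$. So \eqref{second} and \eqref{rlarge} give
\beq\label{secondl}(1-\theta_{j+1})\Phi^\ell_{j+1}-\theta_j\Phi^\ell_j=\frac{2r_j}{\k_-}\big(X_j-\tfrac14h\big)+o(r_jH)-\big(\tfrac12+o(1)\big)he_j.\eeq
Choose $g_j>0$ with $u_jg_j=v_{j-1}g_{j-1}$, and put $Z_j=(X_j-\ell h)/g_j$. Then $\Phi_j^\ell=u_jg_j(Z_j-Z_{j-1})$.

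In case (i), let $j$ minimise $Z_j$ over the run. Then $\Phi^\ell_j\le0\le\Phi^\ell_{j+1}$. Both of these quantities equal $\k_-B+o(H)$, so $B=o(H)$ and $H=\O(|X_j|+h)$. The left side of \eqref{secondl} is non-negative and $X_j\le\ell h$, which gives the bound for $e_j$. In case (ii), maximise $Z_j$ instead.
\end{proof}

\begin{lemma}\label{lem:pos}
If $\la\ge-\tfrac12$, then $B=o(H)$ and $A\ge-o(h)$ at every inner index. In particular $\xi_n>0$.
\end{lemma}
\begin{proof}
Fix $0<\ell<\tfrac14$ and suppose that $X_j\le\ell h$ somewhere in $W$. By Lemma \ref{lem:window} this does not happen in the margins, so Lemma \ref{lem:max}(i) applies. At the index which it provides, $e_j<0$ because $C_\ell<0$. There we also have $A<0$ and $B=o(H)$, so $\eta_j>0$ by \eqref{local}, and hence $\tilde e_j<0$. Since $\a\ge0$ and $r_{j-1}>\ell h$, equation \eqref{Phil} gives $\Phi_j^\ell>0$. This is a contradiction.

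Thus $X_j\ge(\tfrac14-o(1))h$ on $W$. At an inner index $j$ it follows that $A+Bi\ge-o(H)$ for every fixed integer $i$. Hence $B=o(H)$ and $A\ge-o(h)$. Finally, $\xi_n=h/(4\k_+)+A+o(H)>0$.
\end{proof}

The remaining lemmas hold for all $\la\ge\la_0$.

\begin{lemma}\label{lem:noup}
Fix $\tfrac14<\ell<\ell'$. There are no indices $i<i'$ in $W$ with $X_i\le\ell h$ and $X_{i'}\ge\ell'h$.
\end{lemma}
\begin{proof}
Suppose that there are. The run $X_j\le\ell h$ through $i$ lies to the left of the run $X_j\ge\ell'h$ through $i'$. By Lemma \ref{lem:window} both consist of inner indices. Fix $c$ with $0<C_\ell<c<C_{\ell'}$. Lemma \ref{lem:max} gives $j_1<j_2$ with
\[e_{j_1}<cr_{j_1},\qquad e_{j_2}>cr_{j_2}.\]

If $\a\ge0$, then by \eqref{local} and Lemma \ref{lem:pos},
\[(e_{j+1}-cr_{j+1})-(e_j-cr_j)=\eta_{j+1}-\xi_j-cS_{j+1}=-2A-\tfrac12ch+o(H)<0\]
at every inner index. This contradicts the two inequalities above.

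If $\a<0$, consider $j=j_2$. There $A>0$ and $B=o(H)$, so $\eta_j\le Ch$. As $e_j>cr_j$, \eqref{rlarge} gives $\tilde e_j>0$. Then $\Phi_j^{\ell'}<0$ by \eqref{Phil}, contrary to Lemma \ref{lem:max}(ii).
\end{proof}

\begin{lemma}\label{lem:trans}
If $\eta_n=0$, then $\eta_n'<0$ and $\eta_{n+1}>0$.
\end{lemma}
\begin{proof}
Since $v_n=v_{n-1}$, we have $\eta_n'=v_n(\xi_n-\xi_{n-1})$. Put $\ell_*=\tfrac14(1+\k_-/\k_+)>\tfrac14$. By \eqref{local} at $j=n$, the condition $\eta_n=0$ gives $A-\tfrac12B=h/(4\k_+)+o(H)$. Therefore, with errors $o(H)$,
\[X_{n-1}=\ell_*h-\tfrac12\k_-B,\qquad X_n=\ell_*h+\tfrac12\k_-B,\qquad\xi_n-\xi_{n-1}=B,\qquad\eta_{n+1}=-B.\]
If $|B|\ge ch$ along a subsequence, with $c>0$, then $B<0$ by Lemma \ref{lem:noup} and the result follows. So we may assume that $B=o(h)$ at $j=n$. The signs must then be decided at order $h^2$.

Fix a small $\vartheta$ with $0<\vartheta<\ell_*-\tfrac14$. Call $j$ \textit{good} if $X_{j-1}/h$ and $X_j/h$ both lie in $[\ell_*-\vartheta,\ell_*+\vartheta]$. At a good index $A=h/(4\k_+)+\O(\vartheta h)$ and $B=\O(\vartheta h)$. Here and below, implied constants do not depend on $\vartheta$. Define
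\[\psi_j=u_j(X_j-X_{j-1})=\Phi_j+\tilde e_jX_{j-1},\qquad R_j=\psi_{j+1}-\psi_j.\]
From \eqref{flux} we obtain the exact formula
\beq\label{Rexact}R_j=(\xi_j-\eta_{j+1})r_{j+1}+(\xi_j-\eta_j)(r_j-X_j)-e_j(X_{j+1}+Y_{j+1})-\tilde e_j(X_{j-1}+Y_j).\eeq
So at a good index
\beq\label{Rapprox}R_j=h\big\{(1+\O(\vartheta))\,r_j/\k_+-(1+\O(\vartheta))\,e_j\big\}.\eeq

Next we estimate $z_k=d_{k+2}-d_k$ near a good index $j$. Taking differences in \eqref{linear} and using \eqref{local} gives $(Mz)_k=\O(h^2\e^{2\zeta|k-2j|})$. Also $D_{k+2}-D_k=(Kz)_k+\O(h^2)$ when $k-2j$ is bounded. Apply Lemma \ref{lem:inv} with $2\zeta$ in place of $\zeta$, and express its two constants in terms of $\psi_j$ and $R_j$. For bounded $k-2j$ this shows that
\beq\label{local2}\k_-(d_{k+2}-d_k)\ \ \text{and}\ \ D_{k+2}-D_k\quad\text{both equal}\quad(-1)^{k-1}\{\psi_j+\tfrac12(k-2j+1)R_j\},\eeq
with errors $o(|\psi_j|+|R_j|)+\O(h^2)$.

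Now take the difference of \eqref{Rexact} in $j$. When the difference falls on $r$, $e$ or $\tilde e$, each of the four terms contributes $(1+\O(\vartheta))h^2/(4\k_+)$. The other contributions are given by \eqref{local2}. Hence both $R_{j+1}-R_j$ and $R_j-R_{j-1}$ are of the form
\beq\label{dR}(1+\O(\vartheta))\frac{h^2}{\k_+}+\frac4{\k_-}\,r_j\psi_j+(r_j+|e_j|)\big\{o(|\psi_j|)+\O(|R_j|)\big\}.\eeq

We claim that, for any fixed $C_1$, a good index with
\beq\label{hyp}\psi_j\ge-\tfrac34|R_j|-C_1h^2\eeq
satisfies
\beq\label{convex}\min\{R_{j+1}-R_j,\ R_j-R_{j-1}\}\ge c_1h^2-\tfrac14|R_j|,\qquad c_1=\frac1{2\k_+}.\eeq
If $|e_j|\le2r_j/\k_+$, the terms of \eqref{dR} in $\psi_j$ combine to $(4/\k_-+o(1))r_j\psi_j$. The claim then follows from \eqref{hyp} and $r_j\to0$. If $|e_j|>2r_j/\k_+$, then \eqref{Rapprox} gives $|R_j|\ge\tfrac14h|e_j|$, and so $h^2=o(|R_j|)$. Since $\psi_j=\O(\vartheta h)$, the whole of \eqref{dR} is $\O(\vartheta|R_j|)$, and the claim follows again.

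Suppose that the lemma is false, so that $\xi_n\ge\xi_{n-1}$ or $\eta_{n+1}\le\eta_n$. By \eqref{local2} with $k=2n-1$ or $k=2n$, inequality \eqref{hyp} holds at $j=n$ for some constant $C_1$. As $B=o(h)$ at $n$, we have $X_j=(\ell_*+o(1))h$ whenever $j-n$ is bounded, and these indices are good.

If $R_n\ge0$, then $\psi_{n+1}\ge-C_1h^2$, and $R_{n+1}\ge c_1h^2$ by \eqref{convex}. By induction, $\psi_j$ increases by at least $c_1h^2$ at each further step to the right, for as long as the indices are good. So it is positive after a bounded number of steps, and from then on $X_j$ increases. The right margin is not good. Therefore $X_j>(\ell_*+\vartheta)h$ for some $j>n$ in $W$, contrary to Lemma \ref{lem:noup}.

If $R_n\le0$, then \eqref{convex} gives $R_{n-1}\le\tfrac34R_n-c_1h^2$, and so $\psi_{n-1}=\psi_n-R_{n-1}\ge-C_1h^2$. By induction, $\psi_j$ increases by at least $c_1h^2$ at each further step to the left, for as long as the indices are good. So after a bounded number of steps, $X_j$ decreases as $j$ decreases. The left margin is not good. Therefore $X_j<(\ell_*-\vartheta)h$ for some $j<n$ in $W$, which again contradicts Lemma \ref{lem:noup}.
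\end{proof}

\section{Generalised sextic Freud weight}\label{sec:sextic}
The statements from here on are in the unscaled variables.

\begin{theorem}\label{thm:main}
Let $m=3$ and $\la_0>-1$. There is a constant $N_0$ such that the following hold whenever $\la\ge\la_0$ and $n+\la\ge N_0$.
\begin{enumerate}[(i)]
\item If $\la\ge-\tfrac12$, then for all $t\in\R$
\[\frac{\d}{\d t}\b_{2n+1}(t;\la)>0,\qquad\b_{2n+2}(t;\la)>\b_{2n}(t;\la).\]
\item If $n\ge1$, then $\b_{2n}(t;\la)$ has exactly one critical point $t^*_{2n}$, and this is a non-degenerate maximum.
\item If $n\ge1$, then $t^*_{2n+2}>t^*_{2n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{volterra}, part (i) says that $\xi_n>0$. If no $N_0$ sufficed, there would be a sequence of triples with $n+\la\to\infty$, $\la\ge-\tfrac12$ and $\xi_n\le0$. This contradicts Lemma \ref{lem:regular} if the limit is regular, and Lemma \ref{lem:pos} if it is critical.

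In the same way, Lemmas \ref{lem:regular} and \ref{lem:trans} show that $\eta_n'<0$ at every zero of $\eta_n$ when $n+\la$ is large. So every critical point of $\b_{2n}$ is a non-degenerate maximum, and there is at most one.

For existence, fix $n$ and $\la$. Freud's equation gives $\b_{2n}\le n/|t|$ for $t<0$. As $t\to+\infty$ we have $h\to0$ and $\Lambda\to\infty$, so $\b_{2n+1}\to\infty$ by Theorem \ref{thm:limit}. Also $m\b_{2n}\b_{2n+1}^{m-1}\le n$ by \eqref{string}. Thus $\b_{2n}\to0$ as $t\to\pm\infty$, and (ii) follows.

So far the value of $m$ has played no part. For $m=3$ we have $f=3\sigma(u^2+4uv+v^2)$, and so
\[\Gamma=18\sigma(u+v)>0.\]
Lemmas \ref{lem:regular} and \ref{lem:trans} therefore show that $\eta_{n+1}>0$ at $t=t^*_{2n}$ when $n+\la$ is large. By (ii), $\eta_{n+1}>0$ exactly when $t<t^*_{2n+2}$. This proves (iii).
\end{proof}

\begin{corollary}\label{cor:loc}
Let $m=3$, $\la\ge\la_0$ and $\la=o(n)$. Then as $n\to\infty$
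\[t^*_{2n}\sim3\left(\tfrac32n^2\right)^{1/3},\qquad\max_{t\in\R}\b_{2n}(t;\la)\sim\left(\tfrac1{12}n\right)^{1/3}.\]
\end{corollary}
\begin{proof}
Here $\ga=0$, so by Lemma \ref{lem:regular} every limit taken at $t=t^*_{2n}$ is critical. Then $t=f(u,u)=18\sigma u^2$, and \eqref{limsys} gives $\nu_0=12\sigma u^3$. Undoing the scaling gives the result.
\end{proof}

To show that the condition $\la\ge-\tfrac12$ is needed, we use the following result of Claeys, Kuijlaars and Vanlessen \cite{CKV}, which we state for even potentials. Let $\a>-\tfrac12$ and let $V$ be an even polynomial. Suppose that the equilibrium measure of $V$ is supported on $[-2\sqrt b,2\sqrt b\,]$, that its density vanishes exactly quadratically at $0$, and that there is no other singular point. Let $k,\mathcal N\to\infty$ with $k^{2/3}(k/\mathcal N-1)\to s$. Then the recurrence coefficients for the weight $|x|^{2\a}\e^{-\mathcal NV(x)}$ satisfy
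\beq\label{ckv}\b_k=b-(-1)^kK_1\,q_\a(K_2s)\,k^{-1/3}+o(k^{-1/3}).\eeq
Here $K_1$ and $K_2$ are positive constants, and $q_\a$ is the Hastings--McLeod solution of $\d^2q/\d s^2=sq+2q^3-\a$. This solution has no real poles. It satisfies $q_\a(s)\sim\sqrt{-s/2}$ as $s\to-\infty$ and, for $\a\ne0$, $q_\a(s)\sim\a/s$ as $s\to+\infty$.

\begin{theorem}\label{thm:fail}
Let $m=3$ and $-1<\la<-\tfrac12$. For all sufficiently large $n$, the function $\b_{2n+1}(t;\la)$ is not monotonic in $t$, and $\b_{2n+2}(t;\la)<\b_{2n}(t;\la)$ for some $t$.
\end{theorem}
\begin{proof}
We give the proof for general $m$. Define $b$, $t_0$ and $V$ by
\[m\binom{2m-2}{m}b^m=\frac12,\qquad t_0=m\binom{2m-2}{m-1}b^{m-1},\qquad V(x)=x^{2m}-t_0x^2.\]
The average of $\{V'(x)-V'(y)\}/(x-y)$ over the arcsine law for $y\in[-2\sqrt b,2\sqrt b\,]$ is $2x^2\K(x^2)$, where $\K$ is taken with $u=v=b$ and $\sigma=1$. The choice of $b$ gives total mass one, so the equilibrium density of $V$ is
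\[\pi^{-1}x^2\K(x^2)\sqrt{4b-x^2}.\]
Since $\K>0$ on $[0,\infty)$, the hypotheses above hold.

For $t=t_0\mathcal N^{(m-1)/m}$, rescaling $x$ by $\mathcal N^{1/(2m)}$ turns \eqref{weight} into a multiple of $|x|^{2\a}\e^{-\mathcal NV(x)}$. Take $k=2n+1$ and $\mathcal N=k(1-sk^{-2/3})$. Then \eqref{ckv} gives, for each fixed $s$,
\[\b_{2n+1}(t;\la)=k^{1/m}\big\{b+K_1\,q_\a(K_2s)\,k^{-1/3}+o(k^{-1/3})\big\}.\]
Now $\a<0$. So $q_\a$ is positive near $-\infty$, and tends to zero through negative values at $+\infty$. Hence there are $s_1<s_2<s_3$ for which $q_\a(K_2s_2)$ is smaller than both $q_\a(K_2s_1)$ and $q_\a(K_2s_3)$. As $t$ is a monotonic function of $s$, the first assertion follows. The second then follows from \eqref{volterra}.
\end{proof}

\section{Higher Freud weights}\label{sec:higher}
Only the ordering of the maxima is sensitive to $m$.

\begin{theorem}\label{thm:higher}
Let $m\ge2$ and $\la_0>-1$. Parts (i) and (ii) of Theorem \ref{thm:main} hold for the weight \eqref{weight}, with $N_0$ depending on $m$ and $\la_0$, and so does Theorem \ref{thm:fail}. Moreover $N_0$ can be chosen so that, for $n\ge1$, $\la\ge\la_0$ and $n+\la\ge N_0$,
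\begin{enumerate}[(i)]
\item $t^*_{2n+2}>t^*_{2n}$ if $m\le3$, or if $\la\le n/N_0$;
\item $t^*_{2n+2}<t^*_{2n}$ if $m\ge5$ and $\la\ge N_0n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions were proved for general $m$ in \S\ref{sec:sextic}. For the rest we need the sign of $\eta_{n+1}$ at $t=t^*_{2n}$, and we again argue along sequences.

If $m=2$ then $\Gamma=2f_u>0$, and we conclude as for $m=3$. If $\la/n\to0$ then $\ga=0$. The limit is then critical by Lemma \ref{lem:regular}, and Lemma \ref{lem:trans} applies. This proves (i).

If $\la/n\to\infty$ then $\nu_0=0$. So $u=0$, the limit is regular, and
\[\Gamma=\tfrac12\sigma m(m-1)^2v^{m-2}\big\{4-(m-2)^2\big\}.\]
This is negative for $m\ge5$, which proves (ii).
\end{proof}

\begin{remark}
The restriction $n+\la\ge N_0$ cannot be removed for all $m$. Take $\la=-\tfrac12$ and $t=0$, and let $m\to\infty$. The moments of \eqref{weight} tend to those of the Legendre weight, so $\b_k\to k^2/(4k^2-1)$. Since $\tfrac{16}{63}<\tfrac4{15}$, we have $\b_4<\b_2$ for all large $m$. Thus (C1) and (C2) fail at $n=1$ for these weights.
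\end{remark}

\section{Discussion}
We have determined exactly for which $\la$ each part of the conjecture of Clarkson and Jordaan holds for all large $n$. Parts (C1) and (C2) do so if and only if $\la\ge-\tfrac12$, and part (C3) does so for every $\la>-1$. The threshold comes from the sign of the term $2\a h$ in the exact identity \eqref{flux}. Because the estimates are uniform in $\la$, they also prove the full conjecture when $\la$ is large. The constant $N_0$ arises from compactness arguments. Deciding the sextic conjecture in the remaining bounded range $\la\ge-\tfrac12$, $n+\la<N_0$ would require explicit estimates, and by the remark above these would have to use the value of $m$. The order of the maxima for the octic weight with $\la/n$ large is also left open, since $\Gamma$ vanishes at $u=0$ when $m=4$.

\begin{thebibliography}{99}\small
\bibitem{BI} P.M. Bleher and A.R. Its, Double scaling limit in the random matrix model: the Riemann--Hilbert approach, \textit{Commun. Pure Appl. Math.}, \textbf{56} (2003) 433--516.
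\bibitem{CI} Y. Chen and M.E.H. Ismail, Ladder operators and differential equations for orthogonal polynomials, \textit{J. Phys. A}, \textbf{30} (1997) 7817--7829.
\bibitem{CKV} T. Claeys, A.B.J. Kuijlaars and M. Vanlessen, Multi-critical unitary random matrix ensembles and the general \p\ II equation, \textit{Ann. of Math.}, \textbf{168} (2008) 601--641.
\bibitem{CJ} P.A. Clarkson and K. Jordaan, A generalised sextic Freud weight, arXiv:2004.00260.
\bibitem{CJL23} P.A. Clarkson, K. Jordaan and A. Loureiro, Generalised higher-order Freud weights, arXiv:2211.13645.
\bibitem{CJL25} P.A. Clarkson, K. Jordaan and A. Loureiro, Symmetric sextic Freud weight, arXiv:2504.08522.
\bibitem{Clerc} M.G. Clerc, J.D. D\'avila, M. Kowalczyk, P. Smyrnelis and E. Vidal-Henriquez, Theory of light-matter interaction in nematic liquid crystals and the second \p\ equation, \textit{Calc. Var. Partial Differential Equations}, \textbf{56} (2017) 93.
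\bibitem{CrJ} C. Cresswell and N. Joshi, The discrete first, second and thirty-fourth \p\ hierarchies, \textit{J. Phys. A}, \textbf{32} (1999) 655--669.
\bibitem{Freud} G. Freud, On the coefficients in the recursion formulae of orthogonal polynomials, \textit{Proc. R. Irish Acad., Sect. A}, \textbf{76} (1976) 1--6.
\bibitem{HM} S.P. Hastings and J.B. McLeod, A boundary value problem associated with the second \p\ transcendent and the Korteweg--de Vries equation, \textit{Arch. Rat. Mech. Anal.}, \textbf{73} (1980) 31--51.
\bibitem{KRV} M. Krishnapur, B. Rider and B. Vir\'ag, Universality of the stochastic Airy operator, \textit{Commun. Pure Appl. Math.}, \textbf{69} (2016) 145--199.
\bibitem{LTM} W.-G. Long, L.-R. Tang and C. Min, Generalized Freud weight, discrete \p\ I hierarchy and full asymptotics of Hankel determinants, arXiv:2608.08455.
\bibitem{LMS} D.S. Lubinsky, H.N. Mhaskar and E.B. Saff, A proof of Freud's conjecture for exponential weights, \textit{Constr. Approx.}, \textbf{4} (1988) 65--83.
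\bibitem{Magnus} A.P. Magnus, A proof of Freud's conjecture about the orthogonal polynomials related to $|x|^\rho\exp(-x^{2m})$, for integer $m$, in: \textit{Lecture Notes in Math.}, vol.\ 1171, pp.\ 362--372, Springer, 1985.
\bibitem{WVA} W. Van Assche, \textit{Orthogonal Polynomials and \p\ Equations}, Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
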